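\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\Syn}{\mathsf{Syn}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\RS}{\R\langle\Sigma\rangle}
\newcommand{\eps}{\varepsilon}

\title{Finite Presentability of Syntactic Convex Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

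\begin{document}
\maketitle

\begin{abstract}
Every probabilistic language has a smallest algebraic recognizer, its syntactic
convex monoid. Lenke, Milius, Urbat and Wi\ss{}mann asked whether this monoid is
finitely presentable whenever the language is computed by a probabilistic finite
automaton. We answer the question negatively, by an automaton with three states
and one input letter. For one-letter alphabets we characterize the languages
whose syntactic convex monoid is finitely presentable, both geometrically and in
terms of eigenvalues, and obtain a decision procedure. For every larger alphabet
we prove that finite presentability is undecidable, and so is finite generation
of the underlying convex set.
\end{abstract}

\section{Introduction}

The algebraic approach to regular languages is effective because the syntactic
monoid of a regular language can be written down: it is finite, and questions
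about the language become questions about its multiplication table. For weighted
automata over a field the same role is played by a finite-dimensional algebra
\cite{reu80}. Whenever the approach is carried over to a new kind of automaton,
one has to ask in what sense the syntactic object is still finite.

This paper studies that question for \emph{probabilistic} automata, which compute
functions $L\colon\Sigma^*\to[0,1]$. Their algebraic counterparts are
\emph{convex monoids}, that is, monoids in which one can also form convex
combinations. The \emph{syntactic convex monoid} $\Syn(L)$ consists of the
finitely supported distributions on words, two of them being identified if $L$
does not separate them in any context. There are two natural finiteness
conditions:
\begin{enumerate}[(1)]
\item $\Syn(L)$ is \emph{finitely carried}: all its elements are convex
combinations of finitely many of them;
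\item $\Syn(L)$ is \emph{finitely presentable}: as a convex monoid, it is given
by finitely many generators and equations.
\end{enumerate}
Condition (1) implies (2). Lenke, Milius, Urbat and Wi\ss{}mann \cite{lmuw25}
showed that (1) can fail for the language of a probabilistic finite automaton.
Their example satisfies (2), and they left open whether (2) always holds.

We show that it does not. A counterexample is
\[ L(a^n)=\tfrac12\,(2^{-n}+4^{-n}). \]
We then determine how far the languages satisfying (2) can be classified.
Section~\ref{sec:pres} provides a criterion for a set of equations to be
complete, and an obstruction to the existence of a finite complete set. In
Section~\ref{sec:unary} we prove that over one letter this is the only
obstruction: $\Syn(L)$ is finitely presentable iff some word is syntactically
equivalent to a distribution other than itself. This can be read off from the
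roots of a polynomial associated with $L$, and so it is decidable
(Theorem~\ref{thm:unary}). In Section~\ref{sec:undec} we prove that over two or
more letters both (1) and (2) are undecidable, as is every property between them
(Theorem~\ref{thm:undec}).

The main text explains the ideas of the longer proofs. Appendix~\ref{app} gives
them in full.

\medskip
\textbf{Related work.}
Syntactic monoids in a commutative variety of algebras, and their construction by
a syntactic congruence, are due to Ad\'amek, Milius and Urbat \cite{amu15}; see
also Boja\'nczyk \cite{boj15}. The instance for convex sets is developed in
\cite{lmuw25}. Its linear counterpart is Reutenauer's syntactic algebra
\cite{reu80}, which we use throughout.

Sokolova and Woracek \cite{sw15} proved that every finitely generated convex set
is finitely presentable. The implication from (1) to (2) follows from their
theorem, and we claim no novelty for it. They describe a congruence on a polytope
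by combinatorial data on faces together with linear subspaces.
Lemma~\ref{lem:crit} follows the same idea on an infinite-dimensional simplex.

Over one letter, condition (1) is close to questions on recurrences with
nonnegative coefficients and on polyhedral reachable sets, for which eigenvalue
criteria are known \cite{rr92,bf06}. Those results concern generators of a convex
set or cone, whereas Theorem~\ref{thm:unary} concerns relations, and covers convex
sets that are not finitely generated. Our undecidability proof uses two classical
devices: the numerical encoding of Post's correspondence problem (see Paz
\cite{paz71}) and the simulation of a scaled weighted automaton by a probabilistic
one (Turakainen \cite{tur69}).

\section{Preliminaries}\label{sec:pre}

Throughout, $\Sigma$ is a finite nonempty alphabet. A \emph{convex set} is an
algebra for the monad $\Dist$ of finitely supported probability distributions.
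Convex sets form a commutative variety whose operations are the mixtures
$tx+(1-t)y$ for $t\in[0,1]$. A \emph{convex monoid} is a convex set with a monoid
structure whose multiplication preserves mixtures in each argument. The free
convex monoid on $\Sigma$ is $\Dist\Sigma^*$.

\begin{notation}
We write $\RS$ for the algebra of real polynomials $f=\sum_w f_w\,w$ in the
noncommuting variables $\Sigma$. The \emph{support} $\supp f$ is the set of words
with $f_w\neq0$, and the \emph{mass} of $f$ is $\sum_w f_w$. We identify
$\Dist\Sigma^*$ with the polynomials of mass $1$ with nonnegative coefficients,
and call them \emph{distributions}. Functions on $\Sigma^*$ with values in a real
vector space are extended linearly to $\RS$.

A nonzero polynomial $f$ of mass $0$ is uniquely of the form $s(g-h)$, where
$s>0$ and $g,h$ are distributions with disjoint supports. We put $\pi(f)=(g,h)$.
\end{notation}

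\begin{definition}
A \emph{linear representation} of a function $F\colon\Sigma^*\to\R$ consists of a
row vector $r$, a monoid morphism $\mu\colon\Sigma^*\to\R^{n\times n}$ and a
column vector $c$ such that $F(w)=r\mu(w)c$. It is a \emph{probabilistic finite
automaton} (PFA) with $n$ states if $r$ and all rows of the matrices $\mu(x)$,
$x\in\Sigma$, are probability vectors and $c\in[0,1]^n$. The function computed by
a PFA is called a \emph{PFA language}. In decision problems all entries are
rational.
\end{definition}

\begin{rem}\label{rem:pfa}
Suppose that $F$ has a linear representation in which $r$ and all rows of the
matrices $\mu(x)$ have $\ell^1$-norm at most $1$, and $c\in[-1,1]^n$. Then
$\frac12(1+F)$ is a PFA language. Indeed, take the $2n$ row vectors $\pm e_i$ as
states. Write $r$ and each $\pm e_i\mu(x)$ as a convex combination of states, and
give the state $s$ the output $\frac12(1+sc)$. The expected state after reading
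$w$ is $r\mu(w)$. For rational data this construction is effective.
\end{rem}

\begin{definition}[see \cite{amu15,lmuw25}]
The \emph{syntactic congruence} of $L\colon\Sigma^*\to[0,1]$ is the relation on
$\Dist\Sigma^*$ given by
\[ p\equiv_L q\quad\text{iff}\quad L(upv)=L(uqv)\text{ for all }u,v\in\Sigma^*. \]
The \emph{syntactic convex monoid} of $L$ is
$\Syn(L)=\Dist\Sigma^*/{\equiv_L}$.
\end{definition}

\begin{rem}\label{rem:ideal}
\begin{enumerate}
\item We have $p\equiv_L q$ iff $p-q$ lies in the ideal
\[ I_L=\{f\in\RS : f\text{ has mass }0\text{ and }L(ufv)=0
   \text{ for all }u,v\in\Sigma^*\}. \]
If $L$ is computed by a PFA $(r,\mu,c)$, then $I_L$ contains the kernel of $\mu$,
because every row sum of $\mu(f)$ is the mass of $f$. Hence $I_L$ has finite
codimension. For $S\subseteq\Sigma^*$ we write $I_L(S)$ for the space of elements
of $I_L$ with support in $S$.
\item In a variety with finitary operations, every surjection from a finitely
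generated free algebra onto a finitely presentable algebra has a finitely
generated kernel. Thus $\Syn(L)$ is finitely presentable iff $\equiv_L$ is
generated, as a congruence of convex monoids, by finitely many pairs.
\item $\Syn(L)$ is finitely carried iff there is an $N$ such that every word is
$\equiv_L$-equivalent to a distribution on words of length less than $N$.
\end{enumerate}
\end{rem}

\section{Presentations of Syntactic Convex Monoids}\label{sec:pres}

In this section $L$ is a PFA language. An \emph{equation} is a pair $(g,h)$ of
distributions, and it is \emph{valid} if $g\equiv_L h$. We begin by describing
the consequences of a set of equations.

\begin{definition}
An \emph{instance} of a set $E$ of equations is a pair $(ugv,uhv)$, where
$u,v\in\Sigma^*$ and $(g,h)$ or $(h,g)$ lies in $E$. A \emph{step} replaces
\[ f+tg'\qquad\text{by}\qquad f+th', \]
where $(g',h')$ is an instance of $E$, $t>0$, and $f$ has nonnegative
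coefficients. For polynomials $p,q$ with nonnegative coefficients we write
$p\approx_E q$ if finitely many steps lead from $p$ to $q$.
\end{definition}

The relation $\approx_E$ is an equivalence and preserves mass. It is compatible
with sums, nonnegative scalars and multiplication by words, and hence with
products. Moreover, every congruence on $\Dist\Sigma^*$ containing $E$ contains
all steps between distributions. Therefore $\approx_E$ restricts on
$\Dist\Sigma^*$ to the congruence generated by $E$.

An instance can be applied only if all words on its left-hand side are present.
Our criterion says that this is the only difference between $\approx_E$ and
linear algebra.

\begin{notation}
For a distribution $p$ and a set $S$ of words put
\begin{align*}
\cl_E(p)&=\bigcup\{\supp p' : p'\approx_E p\},\\
J_E(S)&=\operatorname{span}\{h-g : (g,h)\text{ an instance of }E,\
        \supp g\cup\supp h\subseteq S\}.
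\end{align*}
Since the class of $p$ is convex, every finite subset of $\cl_E(p)$ lies in the
support of a single $p'\approx_E p$. Applying a step with small $t$ to $p'$, we
see that every instance $(g,h)$ satisfies
\begin{equation}\label{eq:closed}
\supp g\subseteq\cl_E(p)\quad\Longrightarrow\quad\supp h\subseteq\cl_E(p).
\end{equation}
\end{notation}

\begin{lemma}\label{lem:crit}
Let $p$ and $q$ be distributions. If $q-p$ lies in both $J_E(\cl_E(p))$ and
$J_E(\cl_E(q))$, then $p\approx_E q$.
\end{lemma}

\begin{proof}[Proof sketch]
Spread half of the mass of $p$ over all the words that are needed, move a short
distance in the direction $q-p$, and undo the spreading. Repeating this leads to
$\frac12(p+q)$, which is reached from $q$ in the same way.
\end{proof}

\begin{proposition}[cf.\ \cite{sw15}]\label{prop:carried}
If $\Syn(L)$ is finitely carried, then it is finitely presentable.
\end{proposition}

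We turn to the obstruction. A distribution is \emph{homogeneous of length $m$} if
all words in its support have length $m$.

\begin{definition}
The language $L$ is \emph{rigid} if, whenever $g\equiv_L h$ and $g$ is
homogeneous of length $m$, then $h$ is homogeneous of length $m$.
\end{definition}

\begin{proposition}\label{prop:rigid}
If $L$ is rigid, then $\Syn(L)$ is not finitely presentable.
\end{proposition}

\begin{proof}
Let $E$ be a finite set of valid equations, and let $B\geq1$ exceed the length of
every word occurring in $E$. Call a distribution \emph{sparse} if the lengths of
all words in its support are divisible by $B$.

Suppose that an instance $(ugv,uhv)$ is applied to a sparse distribution. The
lengths occurring in $ugv$ are multiples of $B$ and differ by less than $B$. Hence
$g$ is homogeneous, and by rigidity $h$ is homogeneous of the same length. So the
step does not change the total mass of the words of any given length. In
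particular the result is sparse again. By induction, if $p$ is sparse and
$p\approx_E q$, then the same lengths occur in $p$ and in $q$.

Choose $a\in\Sigma$. Since $I_L$ has finite codimension, it contains a nonzero
linear combination $f$ of the words $a^{jB}$, $j\in\N$. Let $(p,q)=\pi(f)$. Then
$p\equiv_L q$, the distribution $p$ is sparse, and no length occurs in both $p$
and $q$. Thus $E$ does not generate $\equiv_L$.
\end{proof}

Rigidity can be established by Descartes' rule of signs. We need the following
case of it: a real polynomial in one variable that has at most one positive
coefficient and three distinct positive roots is zero.

\begin{theorem}\label{thm:counter}
The language $L(a^n)=\frac12(2^{-n}+4^{-n})$ is computed by a PFA with three
states, and $\Syn(L)$ is not finitely presentable.
\end{theorem}

\begin{proof}
A PFA for $L$ is
\[
r=\begin{pmatrix}\frac12&\frac12&0\end{pmatrix},\qquad
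\mu(a)=\begin{pmatrix}1/2&0&1/2\\ 0&1/4&3/4\\ 0&0&1\end{pmatrix},\qquad
c=\begin{pmatrix}1\\1\\0\end{pmatrix}.
\]
Every $f\in I_L\subseteq\R[a]$ satisfies $f(1)=0$ and
$2^{-n}f(\frac12)+4^{-n}f(\frac14)=0$ for all $n$. So $f$ vanishes at $1$,
$\frac12$ and $\frac14$. If $a^m\equiv_L h$, then Descartes' rule applied to
$a^m-h$ gives $h=a^m$. Hence $L$ is rigid.
\end{proof}

\begin{rem}\label{rem:cancel}
What the equations cannot express is the cancellation law: if $t>0$ and
$tx+(1-t)z=ty+(1-t)z$, then $x=y$. For every PFA language $L$ there is a finite
set $E$ such that $\equiv_L$ is the least congruence that contains $E$ and whose
quotient satisfies this law.
\end{rem}

\section{Unary Languages}\label{sec:unary}

We now classify the PFA languages $L$ over $\Sigma=\{a\}$. Here $I_L$ is a
nonzero ideal of $\R[a]$. Let $P_L$ be its monic generator with all factors $a$
removed. The generator divides the minimal polynomial of a stochastic matrix, so
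by Perron--Frobenius theory $P_L$ is admissible in the following sense.

\begin{definition}
A monic real polynomial $P$ is \emph{admissible} if $P(1)=0$, all its complex
roots $\lambda$ satisfy $0<|\lambda|\leq1$, and those of modulus $1$ are simple
and are roots of unity. For $d\geq1$ we denote by $P^{(d)}$ the minimal polynomial
of $a^d$ in $\R[a]/(P)$.
\end{definition}

The roots of $P^{(d)}$ are the $d$-th powers of the roots of $P$. Each has the
largest multiplicity of a root of $P$ from which it arises. Hence $P^{(d)}$ is
admissible.

\begin{construction}\label{con:test}
The \emph{root test} treats an admissible polynomial $P$ as follows. Let $\rho$ be
the least positive root of $P$, where $\rho=1$ is allowed. Call a root $\lambda$
\emph{outer} if $|\lambda|\geq\rho$.
\begin{enumerate}[(i)]
\item If $P$ has at least three positive roots, counted with multiplicity,
reject.
\item Otherwise reject unless every outer root $\lambda$ has
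$|\lambda|\in\{\rho,1\}$ and $\lambda/|\lambda|$ is a root of unity.
\item Let $d$ be the least common multiple of the orders of these roots of unity.
If $d=1$, accept. If $d>1$, start again with $P^{(d)}$.
\end{enumerate}
The test terminates: if $d>1$, then $\lambda^d=|\lambda|^d$ for two different
roots $\lambda$ and $|\lambda|$, so $P^{(d)}$ has fewer distinct roots than $P$.
\end{construction}

\begin{theorem}\label{thm:unary}
For a PFA language $L$ over $\{a\}$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\Syn(L)$ is finitely presentable.
\item $a^m\equiv_L g$ for some $m\in\N$ and some distribution $g\neq a^m$.
\item The root test accepts $P_L$.
\end{enumerate}
In particular, finite presentability is decidable for PFA with one input letter.
\end{theorem}

\begin{proof}[Proof sketch]
Condition (b) says that $L$ is not rigid, so it follows from (a). Conversely, an
equation as in (b) either shows that $\Syn(L)$ is finitely carried, or it lets
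mass spread in both directions along a residue class. In the second case there
are only finitely many possible sets $\cl_E(p)$. For each of them, finitely many
equations make Lemma~\ref{lem:crit} applicable. The implication from (b) to (c)
uses the strict convexity of a sum of exponentials, and its converse uses a
separating hyperplane.
\end{proof}

\begin{example}
\begin{enumerate}
\item For $L(a^n)=2^{-n}$ the roots of $P_L$ are $1$ and $\frac12$, and the test
accepts. An equation as in (b) is $a\equiv_L\frac13+\frac23a^2$. The map
$p\mapsto p(\frac12)$ identifies $\Syn(L)$ with the interval $(0,1]$, which is not
finitely carried. This is essentially the example of \cite{lmuw25}.
\item For a PFA with two states, $P_L$ has at most one root besides $1$. That root
is real, and the test accepts in every case. So the three states in
Theorem~\ref{thm:counter} are optimal for one letter.
\item Let $\lambda_1,\dots,\lambda_k\in[-1,1)$ be distinct and nonzero. By
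Remark~\ref{rem:pfa}, $L(a^n)=\frac12+\frac1{2k}\sum_i\lambda_i^n$ is a PFA
language, and $P_L=(a-1)\prod_i(a-\lambda_i)$. The following cases all have two
positive roots, so counting these does not suffice.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|ll|}
\hline
roots of $P_L$ & outcome of the test\\
\hline
$1,\ \frac14,\ -\frac18$ & accepted\\
$1,\ \frac14,\ -\frac12$ & rejected by (ii)\\
$1,\ -1,\ \frac12,\ -\frac14$ & rejected by (i) after passing to $P_L^{(2)}$\\
\hline
\end{tabular}
\end{center}
\end{enumerate}
\end{example}

\section{Languages over Two or More Letters}\label{sec:undec}

Over larger alphabets there is no effective classification. The reason is that
the sign of a single value of a weighted automaton can decide between rigidity
and being finitely carried.

\begin{definition}
A word $z$ is a \emph{separator} for $\varphi\colon\Sigma^*\to\R$ if $z$ is
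nonempty and $\varphi(uzv)=\varphi(u)\varphi(v)$ for all $u,v\in\Sigma^*$.
\end{definition}

\begin{construction}\label{con:L}
Let $\varphi$ be given by a linear representation with rational entries. Choose a
rational $\gamma>0$ such that, after multiplication by $\gamma$, all rows of the
matrices of the letters have $\ell^1$-norm at most $\frac12$. Put
$\lambda_i=\gamma/i$ for $i=1,2,3$, and
\[
F(w)=\kappa\,\bigl(\lambda_1^{|w|}+\lambda_2^{|w|}+\lambda_3^{|w|}\bigr)
     \,\varphi(w),\qquad L_\varphi=\tfrac12(1+F).
\]
The function $F$ is represented by a direct sum of three scaled copies of the
given representation. We choose a rational $\kappa>0$ so small that the initial
and final vectors can be scaled as in Remark~\ref{rem:pfa}. This yields a PFA for
$L_\varphi$.
\end{construction}

\begin{proposition}\label{prop:sign}
Suppose that $\varphi$ has a separator.
\begin{enumerate}[(a)]
\item If all values of $\varphi$ are positive, then $L_\varphi$ is rigid.
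\item If $\varphi$ takes the value $-1$, then $\Syn(L_\varphi)$ is finitely
carried.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof sketch]
Part (a) is Descartes' rule for the roots $\lambda_1,\lambda_2,\lambda_3$. In (b),
the separator has rank one in a minimal representation, and a word of value $-1$
reverses its sign. This puts $0$ into the interior of the convex hull of the
scaled transition matrices. These matrices tend to $0$, so their convex hull is a
polytope.
\end{proof}

\begin{lemma}\label{lem:pcp}
Let $|\Sigma|\geq2$. From an instance of Post's correspondence problem one can
compute an integer linear representation of a function
$\varphi\colon\Sigma^*\to\Z$ that has a separator, takes the value $-1$ if the
instance is solvable, and has only positive values otherwise.
\end{lemma}

\begin{theorem}\label{thm:undec}
Let $|\Sigma|\geq2$. No decidable set of PFA over $\Sigma$ contains every PFA
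whose syntactic convex monoid is finitely carried and excludes every PFA whose
syntactic convex monoid is not finitely presentable. In particular, it is
undecidable whether $\Syn(L)$ is finitely presentable, and whether it is finitely
carried.
\end{theorem}

\begin{proof}
Given an instance of Post's correspondence problem, compute $\varphi$ as in
Lemma~\ref{lem:pcp} and a PFA for $L_\varphi$. By Propositions~\ref{prop:sign}
and~\ref{prop:rigid}, $\Syn(L_\varphi)$ is finitely carried if the instance is
solvable, and not finitely presentable otherwise. A set as in the statement would
therefore decide solvability, contrary to Post's theorem \cite{post46}. The last
assertion follows by Proposition~\ref{prop:carried}.
\end{proof}

\section{Conclusions and Future Work}

The syntactic convex monoid of a probabilistic finite automaton need not have a
finite presentation by equations. Whether it has one is decidable over one letter
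and undecidable over two. By Remark~\ref{rem:cancel}, a finite description is
always available if the cancellation law is admitted. This suggests cancellative
convex monoids as a setting for a variety theory of probabilistic languages.

Between our two classification results lie the commutative languages. There $I_L$
comes from an ideal of a commutative polynomial ring, and the sets $\cl_E(p)$
correspond to subsets of $\N^\Sigma$. We do not know whether finite presentability
is decidable in that case. Another open question is the least number of states
for which Theorem~\ref{thm:undec} holds.

\appendix
\section{Proofs}\label{app}

We twice use the following form of the separation theorem. Let $C$ be a nonempty
convex subset of a nonzero finite-dimensional real vector space. If $0$ is not an
interior point of $C$, then some nonzero linear functional is nonnegative on $C$.

\subsection*{Proof of Lemma \ref{lem:crit}}

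The set of instances of $E$ is symmetric, so we can write
\[ q-p=\sum_{j=1}^k t_j(h_j-g_j), \]
where $t_j>0$ and the $(g_j,h_j)$ are instances with supports in $\cl_E(p)$.
Choose $p'\approx_E p$ whose support contains the supports of all $g_j$. Then
choose $0<s\leq\frac12$ such that $s\sum_jt_jg_j\leq\frac12p'$ coefficientwise.
Performing $k$ steps gives $\frac12p'\approx_E\frac12p'+s(q-p)$. Therefore
\begin{align*}
p&\approx_E\tfrac12p+\tfrac12p'\\
 &\approx_E\tfrac12p+\tfrac12p'+s(q-p)\\
 &=(\tfrac12-s)p+sq+\tfrac12p'\\
 &\approx_E(1-s)p+sq.
\end{align*}
Substituting this relation into itself gives
$p\approx_E(1-s)^np+(1-(1-s)^n)q$ for all $n$. The class of $p$ is convex, so it
contains $\frac12(p+q)$. By symmetry, so does the class of $q$. \qed

\subsection*{Proof of Proposition \ref{prop:carried}}

Take $N$ as in Remark~\ref{rem:ideal}.3, and let $W$ be the set of words of length
less than $N$. Let $E$ consist of the following finitely many valid equations:
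\begin{enumerate}[(i)]
\item for each word $w$ of length $N$, one equation $(w,g)$ with
$\supp g\subseteq W$;
\item for all $S,S'\subseteq W$, one valid equation $(g,h)$ with $\supp g=S$ and
$\supp h=S'$, if there is one;
\item for each $S\subseteq W$, the equations $\pi(f)$ for $f$ in a basis of
$I_L(S)$.
\end{enumerate}
By (i) and induction on length, every distribution is $\approx_E$-equivalent to
one with support in $W$. So it suffices to consider $p\equiv_L q$ with supports
$S,S'\subseteq W$. By (ii) and \eqref{eq:closed}, both $\cl_E(p)$ and $\cl_E(q)$
contain $S\cup S'$. By (iii) we have $q-p\in J_E(S\cup S')$. Now
Lemma~\ref{lem:crit} gives $p\approx_E q$. \qed

\subsection*{Details for Remark \ref{rem:cancel}}

Choose $N$ such that the words of length less than $N$ span $\RS/I_L$. Every word
of length $N$ is then congruent modulo $I_L$ to a linear combination of shorter
words. By induction on the degree, $I_L$ is generated as an ideal by its elements
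of degree at most $N$. Let $E$ consist of the equations $\pi(f)$ for $f$ in a
basis of that space.

If $p\equiv_L q$, then $q-p=\sum_jt_j(h_j-g_j)$ with $t_j>0$ and instances
$(g_j,h_j)$ of $E$. For $f=\sum_jt_jg_j$ we get
\[ p+f\approx_E p+\sum_jt_jh_j=q+f. \]
Divide by the mass and cancel. This shows that $p$ and $q$ are identified in every
cancellative quotient that satisfies $E$. Conversely, $\Syn(L)$ is cancellative,
being a convex subset of the vector space $\RS/I_L$.

\subsection*{Proof of Theorem \ref{thm:unary}}

The implication (a)$\Rightarrow$(b) is Proposition~\ref{prop:rigid}.

In (b) we may assume that $a^m\notin\supp g$. Indeed, its coefficient $t$ in $g$
is less than $1$, and we can replace $g$ by $(g-ta^m)/(1-t)$. Call an admissible
polynomial $P$ \emph{good} if there are a finite nonempty set
$D\subseteq\Z\setminus\{0\}$ and numbers $t_j>0$ such that
\begin{equation}\label{eq:good}
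1=\sum_{j\in D}t_ja^j\qquad\text{in }\R[a,a^{-1}]/(P).
\end{equation}
Evaluation at $1$ shows that then $\sum_jt_j=1$. Condition (b) is equivalent to
$P_L$ being good: in one direction divide by $a^m$, and in the other multiply by a
large power of $a$.

\medskip\noindent\textbf{(b)$\Rightarrow$(a).}
Let $a^m\equiv_L g=\sum_{j\in D}t_ja^{m+j}$. We distinguish three cases.

If all elements of $D$ are negative, then by induction every power of $a$ is
equivalent to a distribution on $a^0,\dots,a^{m-1}$. So
Proposition~\ref{prop:carried} applies.

If all elements of $D$ are positive, then every root $\lambda$ of $P_L$ satisfies
$1\leq\sum_jt_j|\lambda|^j$, which forces $|\lambda|=1$. By admissibility, $P_L$
divides $a^d-1$ for some $d\geq1$. Hence $a^{n+d}\equiv_L a^n$ for large $n$, and
we are in the first case.

Now suppose that $D$ has elements of both signs, and let $d=\gcd D$. Then both $d$
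and $-d$ are sums of elements of $D$. Fix two such sums, and choose $B\geq m$ such
that $B+\sigma\geq m$ for each of their partial sums $\sigma$. We identify $a^n$
with $n$, and call $T\subseteq\N$ \emph{periodic} if
\[ n\in T\iff n+d\in T\qquad\text{for all }n\geq B. \]
A periodic set is determined by its elements below $B+d$, so there are finitely
many periodic sets.

If $E$ contains $(a^m,g)$, then every set $\cl_E(p)$ is periodic. Indeed, by
\eqref{eq:closed}, if it contains $n\geq m$, then it contains $n+j$ for all
$j\in D$. By the choice of $B$, if it contains $n\geq B$, then it contains $n+d$
and $n-d$.

Since $I_L$ has finite codimension, it contains a monic polynomial $Q$ in $a^d$.
Let $e$ be the degree of $Q$ in $a$. Let $E$ consist of $(a^m,g)$ and the
following finitely many valid equations:
\begin{enumerate}[(i)]
\item for each periodic $T$ and each $n<B+d$, one valid equation $(g',h')$ with
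$\supp g'\subseteq T$ and $n\in\supp h'$, if there is one;
\item the equation $\pi(Q)$;
\item for each $S\subseteq\{0,\dots,B+e-1\}$, the equations $\pi(f)$ for $f$ in a
basis of $I_L(S)$.
\end{enumerate}
Let $p\equiv_L q$ and put $T=\cl_E(p)$. We check the hypothesis of
Lemma~\ref{lem:crit}.

First, $\cl_E(q)=T$. Let $n<B+d$ lie in $\cl_E(q)$, say $n\in\supp q'$ with
$q'\approx_E q$. The equation $(p,q')$ is valid, so (i) provides an equation for
$T$ and $n$. By \eqref{eq:closed} we get $n\in T$. Both sets are periodic, so
$\cl_E(q)\subseteq T$. The other inclusion follows by symmetry.

Second, $I_L(T)\subseteq J_E(T)$. Let $0\neq f\in I_L(T)$ have degree $n$. If
$n<B+e$, then $f\in J_E(T)$ by (iii). Otherwise, all exponents in $a^{n-e}Q$ are
at least $B$ and are congruent modulo $d$ to $n\in T$. So they lie in $T$, and
$a^{n-e}Q\in J_E(T)$ by (ii). Subtracting a multiple of $a^{n-e}Q$ from $f$ lowers
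the degree and stays in $I_L(T)$. The claim follows by induction.

As $T$ contains the supports of $p$ and $q$, we have $q-p\in I_L(T)$. Hence
$p\approx_E q$ by Lemma~\ref{lem:crit}.

\medskip\noindent\textbf{(b)$\Leftrightarrow$(c).}
It suffices to prove the following for every admissible $P$, with $\rho$ and $d$
as in Construction~\ref{con:test}:
\begin{enumerate}[1.]
\item If $P$ is good, then it passes (i) and (ii), and $P^{(d)}$ is good.
\item If $P^{(d)}$ is good, then $P$ is good.
\item If $P$ passes (i) and (ii) and $d=1$, then $P$ is good.
\end{enumerate}

\emph{Ad 1.} Assume \eqref{eq:good}, and put $H(x)=\sum_{j\in D}t_j\exp(jx)$ for
real $x$. Since $0\notin D$, we have $H''>0$. So $H-1$ has at most two real zeros,
counted with multiplicity. A positive root $\sigma$ of $P$ gives a zero
$\log\sigma$ of $H-1$ of at least the same multiplicity. Hence $P$ passes (i).

Let $\lambda$ be an outer root. If $\rho<|\lambda|<1$, then strict convexity and
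$H(\log\rho)=H(0)=1$ give
\[ 1=\Bigl|\sum_{j\in D}t_j\lambda^j\Bigr|\leq H(\log|\lambda|)<1, \]
a contradiction. Thus $\sigma=|\lambda|$ is one of the roots $\rho$ and $1$. Put
$\zeta=\lambda/\sigma$. Evaluating \eqref{eq:good} at $\sigma$ and at $\lambda$
and subtracting yields
\[ \sum_{j\in D}t_j\sigma^j\,(1-\operatorname{Re}\zeta^j)=0. \]
Hence $\zeta^j=1$ for all $j\in D$. Consequently $P$ passes (ii), and
$D\subseteq d\Z$. So \eqref{eq:good} is an equation in the subalgebra generated by
$a^d$ and $a^{-d}$. This subalgebra is $\R[y,y^{-1}]/(P^{(d)})$ with $y=a^d$, so
$P^{(d)}$ is good.

\emph{Ad 2.} Substitute $a^d$ for the variable in \eqref{eq:good}.

\emph{Ad 3.} We need a standard fact about recurrences.
\begin{quote}
Let $u_j=\sum_{\lambda\in\Lambda}q_\lambda(j)\lambda^j$, where $\Lambda$ is a
finite nonempty set of nonzero complex numbers and the $q_\lambda$ are nonzero
polynomials. If $u_j\geq0$ for all $j\in\N$, then
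$R=\max_{\lambda\in\Lambda}|\lambda|$ belongs to $\Lambda$.
\end{quote}
To see this, let $k$ be the largest degree of a $q_\lambda$ with $|\lambda|=R$.
Then $u_j/(j^kR^j)=w_j+o(1)$, where $w_j=\sum_\zeta c_\zeta\zeta^j$ is a nonempty
sum with $c_\zeta\neq0$ and distinct $\zeta$ of modulus $1$. If $R\notin\Lambda$,
then all $\zeta$ differ from $1$, and $w_j$ has Ces\`aro mean $0$. Since
$u_j\geq0$, the sequence $|w_j|$ has mean $0$ as well. It is bounded, so $|w_j|^2$
also has mean $0$. But that mean is $\sum_\zeta|c_\zeta|^2>0$.

Now let $P$ pass (i) and (ii) with $d=1$. Its only outer roots are $1$ and $\rho$,
and they are simple. Suppose that $P$ is not good. Then $0$ is not in the convex
hull of the elements $a^j-1$, $j\in\Z\setminus\{0\}$, of $\R[a,a^{-1}]/(P)$. Apply
the separation theorem inside their span and extend the functional to the whole
algebra. We obtain a linear functional $\theta$ such that
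\[ u_j=\theta(a^j-1)\qquad(j\in\Z) \]
is nonnegative and not identically zero, while $u_0=0$.

Since $P(1)=0$, this sequence satisfies the recurrence with characteristic
polynomial $P$. So it has the above form for all $j\in\Z$. Here $\Lambda$ is a set
of roots of $P$, and $\deg q_\lambda$ is less than the multiplicity of $\lambda$.
Applying the fact to $(u_{-j})_{j\in\N}$ shows that
$\min_{\lambda\in\Lambda}|\lambda|$ belongs to $\Lambda$. It is thus a positive
root of $P$, so all elements of $\Lambda$ are outer. Hence
$u_j=\alpha+\beta\rho^j$ for constants $\alpha$ and $\beta$, and $u_0=0$ gives
$u_j=\beta(\rho^j-1)$. Such a sequence is zero or takes both signs, a
contradiction.

\medskip\noindent\textbf{Decidability.}
Let $L$ be given by a rational PFA with $n$ states. By the Cayley--Hamilton
theorem, $f\in I_L$ iff $f(1)=0$ and $L(a^kf)=0$ for all $k<n$, and the generator
of $I_L$ has degree at most $n$. So $P_L$ has rational coefficients and is
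computable by linear algebra, as are the polynomials $P^{(d)}$ derived from it.
The root test only compares real algebraic numbers, decides whether algebraic
numbers are roots of unity, and computes their orders. All of this is effective.
\qed

\subsection*{Proof of Proposition \ref{prop:sign}}

Write $L=L_\varphi$, and let $z$ be a separator. For distributions $g$ and $h$ we
have $g\equiv_L h$ iff $F(u(g-h)v)=0$ for all words $u$ and $v$.

\medskip\noindent\textbf{(a)}
Let $g\equiv_L h$, where $g$ is homogeneous of length $m$. Consider the real
polynomial
\[ H(x)=\sum_w(g_w-h_w)\,\varphi(w)\,x^{|w|}. \]
Since $\varphi(wz^j)=\varphi(w)\varphi(\eps)^j$, we obtain for all $j\in\N$
\[ 0=F\bigl((g-h)z^j\bigr)
    =\kappa\,\varphi(\eps)^j\sum_{i=1}^3\lambda_i^{j|z|}H(\lambda_i). \]
We have $\varphi(\eps)>0$, and the three numbers $\lambda_i^{|z|}$ are distinct.
By Vandermonde's determinant, $H(\lambda_i)=0$ for $i=1,2,3$.

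As $\varphi$ is positive, only the coefficient of $x^m$ in $H$ can be positive. So
$H=0$ by Descartes' rule. For $n\neq m$ the coefficient of $x^n$ is
$-\sum_{|w|=n}h_w\varphi(w)$. Hence $h$ is homogeneous of length $m$.

\medskip\noindent\textbf{(b)}
Let $\varphi(w_0)=-1$. Take a real linear representation $(r,\mu,c)$ of $\varphi$
of least dimension $n\geq1$. In such a representation the vectors $r\mu(u)$ span
all row vectors and the vectors $\mu(v)c$ span all column vectors
\cite[Chapter~2]{br11}. This has three consequences.
\begin{enumerate}[1.]
\item We have $r\mu(u)\mu(z)\mu(v)c=r\mu(u)\,c\,r\,\mu(v)c$ for all $u$ and $v$,
so $\mu(z)=cr$.
\item The matrices $\mu(uzv)=(\mu(u)c)(r\mu(v))$ span $\R^{n\times n}$.
\item Each entry of $\mu(w)$ is a fixed linear combination of finitely many values
$\varphi(uwv)$. By the choice of $\gamma$ we have
$|\varphi(w)|=O((2\gamma)^{-|w|})$. So $\gamma^{|w|}\mu(w)\to0$ as
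$|w|\to\infty$.
\end{enumerate}
Define a monoid morphism
\[ \tau\colon\Sigma^*\to(\R^{n\times n})^3,\qquad
   \tau(w)=\bigl(\lambda_1^{|w|}\mu(w),\ \lambda_2^{|w|}\mu(w),\
                 \lambda_3^{|w|}\mu(w)\bigr), \]
and let $C$ be the convex hull of its image.

We claim that $0$ is an interior point of $C$. Otherwise there are linear
functionals $\theta_1,\theta_2,\theta_3$ on $\R^{n\times n}$, not all zero, such
that
\begin{equation}\label{eq:sep}
\sum_{i=1}^3\lambda_i^{|w|}\,\theta_i(\mu(w))\geq0\qquad
\text{for all }w\in\Sigma^*.
\end{equation}
Let $k$ be the least index with $\theta_k\neq0$. By 2.\ there are words $u,v$ with
$\theta_k(\mu(uzv))\neq0$. For $y_j=uz(w_0z)^jv$ we get from 1.\ that
$\mu(y_j)=(-1)^j\mu(uzv)$. Take $w=y_j$ in \eqref{eq:sep} and divide by
$\lambda_k^{|y_j|}$. Since $\lambda_1>\lambda_2>\lambda_3$, this gives
\[ (-1)^j\bigl(\theta_k(\mu(uzv))+o(1)\bigr)\geq0\qquad(j\to\infty), \]
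which is impossible. This proves the claim.

Choose a simplex in $C$ with $0$ in its interior. Its vertices are convex
combinations of elements $\tau(w)$ with $w$ in some finite set $W$. By 3., the
simplex contains $\tau(w)$ for all but finitely many words $w$. Add the exceptions
to $W$. Then for every word $w$ there is a distribution $g$ on $W$ with
$\tau(w)=\tau(g)$. Since $F$ is a linear function of $\tau$ and $\tau$ is
multiplicative, it follows that $w\equiv_L g$. So $\Syn(L)$ is finitely carried.
\qed

\subsection*{Proof of Lemma \ref{lem:pcp}}

Let the instance be given by morphisms
$\alpha,\beta\colon\Gamma^*\to\{1,2\}^*$, where $\Gamma=\{0,\dots,k-1\}$ and
$k\geq1$. A solution is a nonempty word $x$ with $\alpha(x)=\beta(x)$. Let
$\nu\colon\{1,2\}^*\to\N$ be the injective map that reads a word in base $3$.
Define $\psi\colon\Gamma^*\to\Z$ by $\psi(\eps)=1$ and
\[ \psi(x)=2\bigl(\nu(\alpha(x))-\nu(\beta(x))\bigr)^2-1
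   \qquad\text{for }x\neq\eps. \]
Then $\psi(x)=-1$ if $x$ is a solution, and $\psi(x)\geq1$ otherwise.

Appending a letter to $x$ changes $\nu(\alpha(x))$ and $\nu(\beta(x))$ by integer
affine maps. So it acts linearly on the vector formed by the six monomials of
degree at most two in these numbers and the indicator of $x=\eps$. This gives an
integer linear representation of $\psi$, with vectors $r,c$ and matrices
$G_0,\dots,G_{k-1}$. Add a letter $k$ with the matrix $G_k=cr$. The extension of
$\psi$ to $\{0,\dots,k\}^*$ satisfies
\begin{equation}\label{eq:psi}
\psi(x\,k\,y)=\psi(x)\psi(y).
\end{equation}

Choose distinct letters $a,b\in\Sigma$, and treat all further letters of $\Sigma$
like $a$. For $w=a^{i_0}ba^{i_1}b\cdots ba^{i_m}$, let $\dec(w)$ be the word whose
letters are the residues of $i_0,\dots,i_m$ modulo $k+1$. Put
$\varphi(w)=\psi(\dec(w))$.

An integer linear representation of $\varphi$ has $k+1$ blocks, indexed by the
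residues $j$. It starts with $r$ in block $0$. The letter $a$ moves block $j$ to
block $j+1$ modulo $k+1$. The letter $b$ multiplies block $j$ by $G_j$ and moves
it to block $0$. The final vector in block $j$ is $G_jc$.

For $z=ba^kb$ we have $\dec(uzv)=\dec(u)\,k\,\dec(v)$, so $z$ is a separator by
\eqref{eq:psi}. Every nonempty word over $\Gamma$ is of the form $\dec(w)$, so
$\varphi$ takes the value $-1$ if there is a solution. If there is none, then by
\eqref{eq:psi} every value of $\varphi$ is a product of positive numbers. \qed

\end{document}
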